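\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\e{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A direct proof of continuous amenable reduction]
{A direct proof of continuous amenable reduction for cocycles with one exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Continuous Amenable Reduction Theorem of Kalinin and Sadovskaya for fiber bunched cocycles with one Lyapunov exponent over accessible partially hyperbolic diffeomorphisms. The proof does not use Zimmer's reduction theorem, the classification of amenable groups, or the theorems of Burns--Wilkinson and Avila--Santamaria--Viana. From partial hyperbolicity it needs only the classical properties of the stable and unstable foliations.
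\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a compact manifold. A linear cocycle over $f$ is a family of isomorphisms $F_x:\E_x\to\E_{fx}$ between the fibers of a vector bundle, such as the restriction of $Df$ to an invariant sub-bundle. Its Lyapunov exponents describe growth along almost every orbit. It is natural to ask what their coincidence says about the cocycle at every point.

Kalinin and Sadovskaya \cite{KS} answered this question for fiber bunched cocycles over accessible, center bunched, volume-preserving partially hyperbolic diffeomorphisms. Up to a finite cover and a power, a cocycle with one exponent preserves a continuous flag with conformal factors. Their proof begins with a measurable reduction, given by Zimmer's theorem \cite{Z} and Moore's classification of amenable groups \cite{M}. The measurable objects are then made continuous, one after another, by two theorems of Avila, Santamaria, and Viana \cite{ASV}. These rest in turn on the invariance principle \cite{L86,AV} and on the juliennes and fake foliations of Burns and Wilkinson \cite{BW}. The argument also needs accessibility and ergodicity on the cover. The version for flows in \cite{Bu} follows the same route, and we know of no other proof.

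In this paper we prove the theorem without assuming any of these results. There are three steps. First, a telescoping sum of entropies shows that an invariant family of measures on the flag bundle is holonomy invariant almost everywhere. Second, a volume count in Bowen balls turns ``almost everywhere'' into ``everywhere''. Third, we obtain one linear group acting on one fiber and preserving a measure on its flags. The flag, the conformal structures, and the cover are all read off from this group. The third step, in Section \ref{proof reduction}, is the entire proof for a reader who grants the results of \cite{ASV}, as \cite{KS} does. The sections before it replace those results.

The first step is a form of Ledrappier's argument \cite{L86}; see also \cite{AV,TY} and the survey \cite{L26}. We use partitions as in \cite{LS} and count cubes as in the Margulis--Ruelle inequality, so no differentiation of measures in the fibers is needed. The statement proved in the second step is due to \cite{ASV} for $C^2$ maps. The idea of moving density points along leaves inside thin dynamically defined sets comes from \cite{GPS,PS,BW}, and our scales are modeled on those of \cite{BW}. What appears to be new is that Bowen balls suffice. This removes the fake foliations, and an estimate for one linear recurrence replaces the regularity of holonomies between center leaves (cf.\ \cite{Bro,S}). The third step combines a group of loops, in the spirit of Brin \cite{Br}, with a classical lemma of Furstenberg \cite{F}.

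Section \ref{preliminaries} fixes the setting, Section \ref{statements} contains the statements, and Section \ref{proofs} the proofs.

\section{Definitions and notations}\label{preliminaries}

Throughout, $\M$ is a compact connected smooth manifold. The letter $C$ stands for constants that may change from line to line.

\subsection{Partially hyperbolic diffeomorphisms}\label{partial}
A diffeomorphism $f$ of $\M$ is {\em partially hyperbolic} if it preserves a nontrivial splitting $T\M=E^s\oplus E^c\oplus E^u$ such that, for some smooth Riemannian metric and all unit vectors $v^*\in E^*(x)$,
\begin{equation}\label{ph}
\|Df\,v^s\|<\nu(x)<\gamma(x)<\|Df\,v^c\|<\hat\gamma(x)^{-1}<\hat\nu(x)^{-1}<\|Df\,v^u\|.
\end{equation}
Here $\nu,\hat\nu,\gamma,\hat\gamma$ are positive continuous functions and $\nu,\hat\nu<1$. We assume that $Df$ is $\delta$-H\"older, $0<\delta\le1$, and that
\begin{equation}\label{cb}
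\nu^\delta<\gamma\hat\gamma\quad\text{and}\quad\hat\nu^\delta<\gamma\hat\gamma.
\end{equation}
This includes both cases treated in \cite{KS}. For a $C^2$ center bunched diffeomorphism, \eqref{cb} holds with $\delta=1$. For a $C^{1+\delta}$ strongly center bunched one, it holds even with an exponent smaller than $\delta$.

We use two classical facts \cite{BP,P}. Here and below $*$ is $s$ or $u$.
\begin{itemize}
\item[(1)] The bundle $E^*$ is H\"older continuous and tangent to an invariant continuous foliation $W^*$ with $C^1$ leaves.
\item[(2)] The foliation $W^*$ is absolutely continuous: in a foliation box, the conditional measures of the Riemannian volume $\vol$ on the plaques have densities, relative to the leaf volume $\vol_*$, bounded away from $0$ and $\infty$.
\end{itemize}
We write $d_*=\dim E^*$, $\dist_*$ for the leaf distance, and $W^*(x,t)$ for the leaf ball of radius $t$. We fix a small $\e_0$ such that $\dist_*\le2\dist$ whenever $\dist_*\le2\e_0$, and put $W^*_{loc}(x)=W^*(x,\e_0)$. By (2), for all Borel sets $S,T\subset\M$,
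\begin{equation}\label{fubini}
\int_S\vol_*(T\cap W^*_{loc}(z))\,d\vol(z)\le C\int_T\vol_*(S\cap W^*_{loc}(z))\,d\vol(z).
\end{equation}
Indeed, cover $\M$ by finitely many boxes so that each local leaf lies in a plaque. In each box, integrating $\vol_*\times\vol_*$ over the plaques gives a symmetric measure on pairs of points. Both sides are comparable to the total measure of $\{(z,w)\in S\times T: w\in W^*_{loc}(z)\}$. In particular, a null set has zero leaf volume in $W^*_{loc}(z)$ for almost every $z$.

The map $f$ is {\em accessible} if every two points are joined by a finite chain of paths, each lying in a leaf of $W^s$ or of $W^u$.

\subsection{H\"older continuous vector bundles and linear cocycles}
We realize a $\beta$-H\"older vector bundle $\E$ of rank $d$ as a sub-bundle of some $\M\times\R^{d'}$, with $\beta$-H\"older orthogonal projections $\Pi_x:\R^{d'}\to\E_x$. A linear cocycle $F$ over $f$ is {\em $\beta$-H\"older} if the map $x\mapsto F_x\Pi_x$ is. We write $F^n_x=F_{f^{n-1}x}\cdots F_x$, and $\kappa(g)=\|g\|\,\|g^{-1}\|$ for a linear isomorphism $g$. The cocycle is {\em fiber bunched} if, for some continuous norm on $\E$ and all $x$,
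\begin{equation}\label{fb}
\kappa(F_x)\,\nu(x)^\beta<1\quad\text{and}\quad\kappa(F_x)\,\hat\nu(x)^\beta<1.
\end{equation}
For an invariant probability measure $\mu$, the extremal Lyapunov exponents $\lambda_\pm(F,\mu)$ are the limits of $\pm\frac1n\int\log\|(F^n_x)^{\pm1}\|\,d\mu$. If $\mu$ is ergodic, they are also the pointwise limits almost everywhere. The equality $\lambda_+(F,\mu)=\lambda_-(F,\mu)$ means that
\begin{equation}\label{one}
\int\log\kappa(F^n_x)\,d\mu=o(n).
\end{equation}
Conditions \eqref{ph}, \eqref{cb}, \eqref{fb}, and \eqref{one} persist when $(f,F)$ is replaced by its inverse. So each argument for $W^s$ also applies to $W^u$.

\subsection{Flags and conformal structures}
A {\em conformal structure} on a vector space is an inner product up to a positive factor. A {\em conformal flag} is a flag $\{0\}=V^0\subset\dots\subset V^k$ ending with the whole space, together with a conformal structure on each $V^i/V^{i-1}$.

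If $GL(d,\R)$ acts continuously on a separable metrizable space $Z$, we denote the {\em associated bundle} by $Z(\E)$ and its fibers by $Z(\E_x)$. Linear isomorphisms between fibers of $\E$ act on these fibers. Our spaces $Z$ will be manifolds of flags or conformal flags of a fixed type, the probability measures on a flag manifold with the weak$^*$ topology, and the $l$-element sets of conformal flags. A section $\sigma$ is {\em $F$-invariant} if $F_x\sigma(x)=\sigma(fx)$. For measurable sections this is required almost everywhere.

\section{Statements of results}\label{statements}

\noindent{\bf Standing assumptions.}
{\em The diffeomorphism $f$ is partially hyperbolic and accessible, satisfies \eqref{cb}, and preserves a probability measure $\mu$ equivalent to the volume. The cocycle $F:\E\to\E$ over $f$ is $\beta$-H\"older and fiber bunched.}
\vskip.2cm

The first statement combines Theorems 3.1 and 3.3 of \cite{KS}. It is a by-product of the method and is not needed for the main theorem.

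\begin{theorem}\label{continuity}
Every measurable $F$-invariant conformal structure on $\E$ agrees almost everywhere with a continuous one. If $\lambda_+(F,\mu)=\lambda_-(F,\mu)$, the same is true for measurable $F$-invariant sub-bundles.
\end{theorem}

Suppose that $f$ lifts to a diffeomorphism $\tilde f$ of a connected finite cover $\tilde\M$ of $\M$. Then $F$ induces a cocycle $\tilde F$ over $\tilde f$ on the pullback $\tilde\E$ of $\E$, called a {\em finite cover of $F$}. The main theorem is \cite[Theorem 3.4]{KS}.

\begin{theorem}[Continuous Amenable Reduction]\label{reduction}
If $\lambda_+(F,\mu)=\lambda_-(F,\mu)$, then there are a finite cover $\tilde F:\tilde\E\to\tilde\E$ of $F$, a number $N\in\N$, continuous sub-bundles
$$
\{0\}=\tilde\E^0\subset\tilde\E^1\subset\dots\subset\tilde\E^k=\tilde\E,
$$
and continuous conformal structures on the factors $\tilde\E^i/\tilde\E^{i-1}$, $1\le i\le k$, all invariant under $\tilde F^N$.
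\end{theorem}

\section{Proofs}\label{proofs}

\subsection{Holonomies}
The construction below is standard \cite{BGV,ASV,KS}.

\begin{lemma}\label{holonomy}
There are linear isomorphisms $H^*_{xy}:\E_x\to\E_y$, $y\in W^*(x)$, which are continuous on the set $\{\dist_*(x,y)\le\e_0\}$ and satisfy
$$
H^*_{xx}=\Id,\qquad H^*_{yz}H^*_{xy}=H^*_{xz},\qquad F_yH^*_{xy}=H^*_{fx\,fy}F_x.
$$
\end{lemma}

\begin{proof}
For small $\e_0$ there is $\theta<1$ such that $\dist_s(fx,fy)\le\nu(x)\dist_s(x,y)$ and $\|F_y^{-1}\|\,\|F_x\|\,\nu(x)^\beta\le\theta$ whenever $\dist_s(x,y)\le\e_0$. Hence for $y,z\in W^s(x)$,
\begin{equation}\label{decay}
\|(F^n_z)^{-1}\|\,\|F^n_x\|\,\dist(f^nx,f^ny)^\beta=O(\theta^n),
\end{equation}
uniformly if $y$ and $z$ are within leaf distance $\e_0$ of $x$. Put $H^n_{xy}=(F^n_y)^{-1}\Pi_{f^ny}F^n_x$. On $\E_x$, the maps $F_y^{-1}\Pi_{fy}F_x-\Pi_y$ and $\Pi_z\Pi_y-\Pi_z$ have norm at most $C\dist(x,y)^\beta$. Applying this at time $n$ and using \eqref{decay}, we see that $H^{n+1}_{xy}-H^n_{xy}$ and $H^n_{yz}H^n_{xy}-H^n_{xz}$ are $O(\theta^n)$. So $H^s_{xy}=\lim H^n_{xy}$ has all the stated properties.
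\end{proof}

A section $\sigma$ of an associated bundle is {\em holonomy invariant} if $\sigma(y)=H^*_{xy}\sigma(x)$ whenever $y\in W^*(x)$, for $*=s,u$. It is {\em essentially holonomy invariant} if this holds for all such $x,y$ in some set of full measure.

\begin{lemma}[cf.\ \cite{ASV}]\label{baire}
Every holonomy invariant section $\sigma$ is continuous.
\end{lemma}

\begin{proof}
Fix $q\in\M$. Let $\Gamma_k$ be the compact set of chains $q=x_0,x_1,\dots,x_k$ whose steps are alternately stable and unstable and have leaf length at most $\e_0$, possibly zero. Let $\M_k$ be the set of their endpoints. The compact sets $\M_k$ increase and cover $\M$, so one of them has interior by Baire's theorem. If $x$ is interior to $\M_k$, then by continuity of the foliations every point of $W^*_{loc}(x)$ is interior to $\M_{k+2}$. By accessibility the interiors cover $\M$, and thus $\M=\M_k$ for some $k$. The endpoint map $\Gamma_k\to\M$ is then a quotient map. Its composition with $\sigma$ is continuous, being the image of $\sigma(q)$ under the holonomies along the chain.
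\end{proof}

\subsection{Entropy and essential invariance}

\begin{proposition}\label{entropy}
Assume \eqref{one}, and let $Z$ be a manifold of flags in $\R^d$. Then every measurable $F$-invariant family of probability measures $m_x$ on $Z(\E_x)$ is essentially holonomy invariant.
\end{proposition}

\begin{proof}
We treat $H^s$. Cover $\M$ by finitely many balls $B(p_i,\rho_i)$, each inside a small foliation box for $W^s$ with a chosen transversal. Monotone functions are differentiable almost everywhere, so we can choose the radii so that $\mu\{x:|\dist(x,p_i)-\rho_i|<t\}\le Ct$ for all $t>0$. For $x\in\M$ take the first ball containing $x$, and let $b(x)$ be the point where the plaque of $x$ in the corresponding box meets the transversal. We view $b$ as a Borel map to the disjoint union of the transversals.

Let $\max\nu<\theta<1$. By the Borel--Cantelli lemma, for almost every $x$ and all large $j$ the point $f^jx$ is at distance at least $\theta^j$ from the boundaries of the balls. Hence, for almost every $x$ and every $y\in W^s(x)$,
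\begin{equation}\label{code}
b(f^jy)=b(f^jx)\quad\text{for all large }j.
\end{equation}

Identify $\E_x$ with $\E_{b(x)}$ by $H^s$, and $\E_{b(x)}$ with $\R^d$ by a Borel orthonormal frame over the transversals. These identifications and their inverses are bounded. In these coordinates $H^s_{xy}=\Id$ when $b(x)=b(y)$, and $F_x$ becomes the matrix $A_x$ of $H^s_{f(b(x))\,b(fx)}F_{b(x)}$, which depends only on $b(x)$ and $b(fx)$.

For $k\ge0$ let $\F_k$ be the $\sigma$-algebra generated by the maps $b\circ f^j$, $j\ge-k$, and let $m^k$ be the conditional expectation of $m$ given $\F_k$. The maps $b\circ f^j$, $j\in\mathbb Z$, separate points because $f$ contracts $W^s$. So they generate the Borel $\sigma$-algebra, and the martingale $m^k$ converges to $m$ almost everywhere. Since $A$ is $\F_0$-measurable and $f^{-1}\F_{k+1}=\F_k$, invariance of $m$ gives
\begin{equation}\label{shift}
m^{k+1}_{fx}=A_x\,m^k_x\quad\text{almost everywhere}.
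\end{equation}

Embed $Z$ in some $\R^D$, replacing each subspace by the orthogonal projection onto it. For subspaces $L,L'$ of equal dimension, the operator norm of the difference of the projections is the maximum of $\dist(v,L')$ over unit $v\in L$. Hence $g\in GL(d,\R)$ acts on $Z$ with Lipschitz constant at most $C\kappa(g)$. Let $Q$ be the partition of $Z$ by the dyadic cubes of one generation. For probability measures $p,p'$ on $Z$ put
$$
h_Q(p)=-\sum_{c\in Q}p(c)\log p(c),\qquad I_Q(p\,|\,p')=\sum_{c\in Q}p(c)\log\frac{p(c)}{p'(c)}\ge0.
$$
Each element of $g^{-1}Q$ meets at most $(C\kappa(g))^D$ elements of $Q$, so
$$
h_Q(p)-h_Q(gp)\le D\log(C\kappa(g)),
$$
with $C$ independent of $Q$. By the martingale property, the integral of $I_Q(m^{k+1}|\,m^k)$ equals that of $h_Q(m^k)-h_Q(m^{k+1})$. Summing over $k$ and using $m^n_{f^nx}=A^n_xm^0_x$, we get
$$
\begin{aligned}
\sum_{k=0}^{n-1}\int I_Q(m^{k+1}|\,m^k)\,d\mu&=\int\big(h_Q(m^0_x)-h_Q(A^n_xm^0_x)\big)\,d\mu\\
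&\le D\int\log(C\kappa(A^n_x))\,d\mu .
\end{aligned}
$$
As the cubes shrink, $I_Q(p\,|\,p')$ increases to the relative entropy $I(p\,|\,p')$. The latter vanishes only if $p=p'$, and is unchanged when one homeomorphism is applied to both measures (see e.g.\ \cite{G}). By \eqref{shift}, the $n$ terms on the left therefore have the same limit. The right side is $o(n)$ by \eqref{one}, so this limit is zero. Thus $m^{k+1}=m^k$ for all $k$, and $m=m^0$ almost everywhere.

Let $X$ be an $f$-invariant set of full measure on which $m=m^0$, $F_xm_x=m_{fx}$, and \eqref{code} hold. Take $x,y\in X$ on the same stable leaf. Since $m^0$ is $\F_0$-measurable, \eqref{code} gives $m_{f^ny}=H^s_{f^nx\,f^ny}m_{f^nx}$ for large $n$. Applying $(F^n_y)^{-1}$ we obtain $m_y=H^s_{xy}m_x$.
\end{proof}

\subsection{Bowen balls}
This subsection concerns only $f$. Fix $x\in\M$ and $y\in W^s(x,\e)$, where $\e=\e(f)<\e_0$ is small. Put $x_k=f^kx$, and for a function $\alpha$ on $\M$ let $\alpha_k=\alpha(x_0)\cdots\alpha(x_{k-1})$, $\alpha_0=1$. Given a large $n$, set
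$$
r=\nu_n/\gamma_n,\qquad R_k=r/\hat\gamma_k,\qquad\Delta=R_n^{d_u}\,\big/\,\big|\det Df^n|_{E^u(x)}\big|,
$$
and consider the Bowen balls of variable radius
$$
J(p,K)=\{z:\ \dist(f^kz,f^kp)\le KR_k\ \text{ for }0\le k\le n\}.
$$
Note that $J(p,K)$ lies within distance $Kr$ of $p$.

\begin{lemma}\label{bowen}
There are constants $K_1,K_2,C$ such that for all large $n$:
\begin{itemize}
\item[(a)] $\vol_u(J(y,K_1)\cap W^u_{loc}(z))\ge\Delta/C$ for every $z\in B(y,r)$;
\item[(b)] $\vol_s(J(x,K_2)\cap W^s_{loc}(z))\ge r^{d_s}/C$ for every $z\in J(y,K_1)$;
\item[(c)] $\vol_u(J(x,K_2)\cap W^u_{loc}(z))\le C\Delta$ for every $z\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the norm $|v|=\max(\|v^s\|,\|v^c\|,\|v^u\|)$ on $T\M$. Choose $\theta<1$ such that $\nu\le\theta\gamma$, $\nu\le\theta\gamma\hat\gamma$, $\hat\nu\le\theta\hat\gamma$, and
\begin{equation}\label{rates}
|Df\,v|\le\theta\hat\gamma^{-1}|v|\ \text{ on }E^s\oplus E^c,\qquad|Df\,v|\ge\theta^{-1}\gamma\,|v|\ \text{ on }E^c\oplus E^u.
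\end{equation}
For $0\le k\le n$ we have
$$
R_k=\prod_{j<k}\frac{\nu}{\gamma\hat\gamma}(x_j)\prod_{k\le j<n}\frac\nu\gamma(x_j)\le\theta^n.
$$
So $\dist(f^kz,x_k)\le(K+1)\theta^k$ for $z\in J(x,K)\cup J(y,K)$. Since $Df$ and $E^u$ are H\"older, we have {\em bounded distortion}: for such $z$, the Jacobians of $f^n$ on $E^u(z)$ and on $E^u(x)$ agree up to a factor depending only on $K$.

Identify a neighborhood of $x_k$ with a ball in $T_{x_k}\M$ by the exponential map. Then $f$ becomes a map $f_k$ with $f_k(0)=0$ and uniformly $\delta$-H\"older derivative. Let $L_k=Df_k(0)$, and let $y_k$ be the coordinate of $f^ky$, so that $|y_k|\le C\e\nu_k$. Fix $\eta>0$ with $2\eta\le(1-\theta)\min\gamma$, and take the balls so small that in them:
\begin{itemize}
\item $|Df_k-L_k|\le\eta$;
\item $f_k$ contracts stable curves by $\nu(x_k)$, and $f_k^{-1}$ contracts unstable curves by $\hat\nu(x_k)$;
\item the leaves of $W^*$ are graphs of $1$-Lipschitz maps over $E^*(x_k)$.
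\end{itemize}
By the last property, we can {\em slide} a point along $W^*$ so as to change its $*$-component by a given small vector $v$. This moves the point by $|v|$. The estimates below show inductively that all points used at time $k$ are within $C(\e+\theta^n)$ of $x_k$. So they stay well inside these balls if $\e$ is small and $n$ is large.

\vskip.1cm
{\bf (a)} We construct points $p_k$, $0\le k\le n$, with
$$
(p_k-y_k)^u=0\quad\text{and}\quad|p_k-y_k|\le KR_k.
$$
Sliding $z$ along $W^u$ gives $p_0$ and fixes the constant $K$. Given $p_k$, the vector $f_k(p_k)-y_{k+1}$ differs by at most $\eta KR_k$ from $L_k(p_k-y_k)\in E^s\oplus E^c$. So we can slide $f_k(p_k)$ along $W^u$ by at most $\eta KR_k$ to a point $p_{k+1}$ with $(p_{k+1}-y_{k+1})^u=0$. By \eqref{rates},
$$
|p_{k+1}-y_{k+1}|\le(\theta\hat\gamma(x_k)^{-1}+2\eta)KR_k\le KR_{k+1}.
$$
Now let $w\in f^{-n}W^u(p_n,R_n)$ and $t_k=\dist_u(f^kw,p_k)/R_k$. Then $t_n\le1$, and $t_k\le\theta(t_{k+1}+C)$ because $\hat\nu\le\theta\hat\gamma$. Hence the $t_k$ are uniformly bounded, and $f^{-n}W^u(p_n,R_n)\subset J(y,K_1)\cap W^u_{loc}(z)$ for a suitable $K_1$. By bounded distortion, this disc has leaf volume at least $\Delta/C$.

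\vskip.1cm
{\bf (b)} Let $z_k$ be the coordinate of $f^kz$ and $v_k=z_k-y_k$, so that $|v_k|\le CR_k$. Slide $z$ along $W^s$, by at most $C\e$, to the point $w$ whose stable component is $v_0^s$. The coordinates $w_k$ of $f^kw$ satisfy $|w_k-z_k|\le C\e\nu_k$. We estimate
$$
e_k=w_k-v_k=(w_k-z_k)+y_k.
$$
At the two ends we have $e_0^s=0$ and $|e_n|\le C\nu_n=Cr\gamma_n$. In between,
$$
e_{k+1}=\big[f_k(v_k+e_k)-f_k(v_k)\big]+\big[f_k(v_k)-f_k(0)-f_k(y_k+v_k)+f_k(y_k)\big].
$$
The second bracket equals $\int_0^1(Df_k(tv_k)-Df_k(y_k+tv_k))v_k\,dt$. Its norm is at most $C|y_k|^\delta|v_k|\le Cr\nu_k^\delta/\hat\gamma_k\le Cr\gamma_k$ by \eqref{cb}. Therefore
$$
|e_{k+1}-L_ke_k|\le\eta|e_k|+Cr\gamma_k.
$$
Let $\bar e=\max_{0\le k\le n}|e_k|/\gamma_k$. We read the stable component of this inequality forward, using $\nu\le\theta\gamma$, and the center-unstable component backward, using \eqref{rates}. For $0\le k<n$ this gives
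$$
\max\left(\frac{|e^s_{k+1}|}{\gamma_{k+1}},\ \frac{|e^c_k+e^u_k|}{\gamma_k}\right)\le\Big(\theta+\frac{\eta}{\min\gamma}\Big)\bar e+Cr\le\frac{1+\theta}2\,\bar e+Cr.
$$
The remaining components, $e^s_0$ and $e^c_n+e^u_n$, were bounded above. Thus $\bar e\le\frac{1+\theta}2\bar e+Cr$, and so $\bar e\le Cr$. Since $r\nu_k\le r\gamma_k\le R_k$, we get $|w_k|\le|v_k|+|e_k|\le CR_k$, and then $W^s(w,r)\subset J(x,K_2)\cap W^s_{loc}(z)$ for a suitable $K_2$.

\vskip.1cm
{\bf (c)} Let $w,w'\in J(x,K_2)\cap W^u_{loc}(z)$. We claim that $\dist_u(f^kw,f^kw')\le4K_2R_k$ for $k\le n$. This follows from $\dist_u\le2\dist$ once the leaf distance is known to be at most $2\e_0$. That is true for $k=0$, and the claim at time $k$ gives it at time $k+1$ because $R_k\le\theta^n$. So $f^n$ maps the set in (c) into a leaf ball of radius $4K_2R_n$, and bounded distortion completes the proof.
\end{proof}

\subsection{From almost everywhere to everywhere}

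\begin{proposition}\label{density}
Every measurable essentially holonomy invariant section $\sigma$ of an associated bundle $Z(\E)$ agrees almost everywhere with a holonomy invariant, and hence continuous, section.
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is Borel and holonomy invariant on a Borel set $X$ of full measure. Call $a\in Z(\E_x)$ the {\em approximate limit} of $\sigma$ at $x$ if, for every neighborhood $U$ of $a$ in $Z(\E)$,
$$
\vol\{z\in B(x,t):\sigma(z)\notin U\}=o(t^{\dim\M})\quad\text{as }t\to0.
$$
There is at most one such $a$. By the Lebesgue density theorem, applied to the preimages of a countable base, $\sigma(x)$ is the approximate limit at almost every $x$.

We show that if $a$ is the approximate limit at $x$ and $y\in W^s(x,\e)$, then $a'=H^s_{xy}a$ is the approximate limit at $y$. The same then holds for unstable leaves. By accessibility the approximate limit exists everywhere, and it is the required section.

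As $n\to\infty$, the four sets
$$
Y_0=B(y,r),\quad Y_1=J(y,K_1),\quad Y_2=J(x,K_2),\quad Y_3=B(x,(K_2+1)r)
$$
shrink to $y$, $y$, $x$, and $x$ respectively. Say that $z\in Y_i$ and $w\in Y_{i+1}$ are {\em joined} if $w\in W^*_{loc}(z)$, where $*=u,s,u$ for $i=0,1,2$. Let $U_0$ be an open neighborhood of $a'$. By continuity of the holonomies we can choose successively open neighborhoods $U_1$ of $a'$ and $U_2,U_3$ of $a$ with the following property: for large $n$, if $z\in Y_i$ and $w\in Y_{i+1}$ are joined, then $H^*_{wz}$ maps $U_{i+1}\cap Z(\E_w)$ into $U_i$. Put
$$
S_i=\{z\in Y_i\cap X:\ \sigma(z)\notin U_i\}.
$$
Every point of $Y_{i+1}\cap X$ joined to a point of $S_i$ lies in $S_{i+1}$. So for almost every $z\in S_i$, the sets $S_{i+1}$ and $Y_{i+1}$ have the same leaf volume in $W^*_{loc}(z)$.

We apply \eqref{fubini} with $S=S_i$ and $T=S_{i+1}$. For $i=0,1,2$ the integrand on the left is bounded below by (a), by (b), and by the inclusion $W^u(z,r)\subset Y_3$ for $z\in Y_2$. The integrand on the right is at most $Cr^{d_*}$ for $i=0,1$, as $Y_0$ and $Y_1$ have diameter at most $Cr$. For $i=2$ it is bounded by (c). Thus
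$$
\Delta\vol S_0\le Cr^{d_u}\vol S_1,\qquad\vol S_1\le C\vol S_2,\qquad r^{d_u}\vol S_2\le C\Delta\vol S_3.
$$
Hence $\vol S_0\le C\vol S_3=o(r^{\dim\M})$. The radii $r=\nu_n/\gamma_n$ tend to zero with bounded ratios of consecutive terms, so $a'$ is the approximate limit at $y$.
\end{proof}

\subsection{Proof of Theorem \ref{continuity}}
To a subspace we assign the Dirac measure on the Grassmannian. To a conformal structure $\tau$ we assign the probability measure on the projective space that is invariant under the rotations of $\tau$. Its density at a unit vector $v$ is proportional to $\tau(v,v)^{-d/2}$, so it determines $\tau$. Both assignments are injective and commute with linear isomorphisms. If \eqref{one} holds, Proposition \ref{entropy} therefore shows that the given sub-bundle or conformal structure is essentially holonomy invariant, and Proposition \ref{density} applies.

It remains to note that a measurable invariant conformal structure $\tau$ forces \eqref{one}. Recurrence to sets where $\tau$ is bounded gives $\liminf\kappa(F^n_x)<\infty$ almost everywhere, and \eqref{one} follows by the subadditive ergodic theorem. \qed

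\subsection{Proof of Theorem \ref{reduction}}\label{proof reduction}
We include the proof of Furstenberg's lemma.

\begin{lemma}[\cite{F}]\label{furstenberg}
Let a group $\Gamma\subset GL(V)$ preserve a probability measure $p$ on $\P(V)$. If no proper nonzero subspace has a finite $\Gamma$-orbit, then $\Gamma$ preserves a conformal structure on $V$.
\end{lemma}

\begin{proof}
Proper subspaces have zero measure. Otherwise take one of positive measure and least dimension. Its distinct images have equal measures and null intersections, so there are finitely many of them.

Rescale the elements of $\Gamma$ to have determinant $\pm1$. If the resulting group is unbounded, then some sequence $g_n/\|g_n\|$ converges to a nonzero singular map $g$. As $\P(\ker g)$ is null, $p=\lim g_np$ is carried by the proper subspace $gV$, which is impossible. So the group has compact closure and preserves an inner product.
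\end{proof}

\noindent{\bf The group.}
Let $Z$ be the manifold of complete flags in $\R^d$. The probability measures on the compact space $Z(\E)$ that project to $\mu$ form a compact convex set preserved by $F$, so one of them is invariant. Its conditional measures $m_x$ form a measurable $F$-invariant family. By Propositions \ref{entropy} and \ref{density}, we may take this family to be holonomy invariant and continuous. Then $F_xm_x=m_{fx}$ for all $x$.

Call any composition of maps $H^s_{xy}$, $H^u_{xy}$, $F_x$, and $F_x^{-1}$ a {\em transport}. Fix $q\in\M$ and let $G$ be the group of transports from $\E_q$ to itself. It preserves $m_q$.

\vskip.1cm
\noindent{\bf The conformal flag.}
Among the flags in $\E_q$ with finite $G$-orbit, choose a longest one, $\{0\}=V^0\subsetneq\dots\subsetneq V^k=\E_q$. Its stabilizer $G_0$ has finite index in $G$. Let $V=V^i/V^{i-1}$. No proper nonzero subspace of $V$ has a finite $G_0$-orbit, since it would give a longer flag.

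For a complete flag $(L_j)$ in $\E_q$, the images of $L_j\cap V^i$ in $V$ grow from $\{0\}$ to $V$ by at most one dimension at a time. So exactly one line occurs among them. This defines a $G_0$-equivariant Borel map $Z(\E_q)\to\P(V)$, which sends $m_q$ to a $G_0$-invariant measure. By Lemma \ref{furstenberg}, $G_0$ preserves a conformal structure on $V$. Doing this for each $i$, we obtain a conformal flag fixed by $G_0$. Its $G$-orbit $\Omega_q$ is finite, say with $l$ elements.

\vskip.1cm
\noindent{\bf The cover.}
By accessibility there is a transport from $\E_q$ to each $\E_x$. The image $\Omega_x$ of $\Omega_q$ does not depend on the transport, since any two differ by an element of $G$. The section $x\mapsto\Omega_x$ is invariant under $F$ and the holonomies, and is continuous by Lemma \ref{baire}. Hence the space of orderings
$$
\hat\M=\{(x,\omega_1,\dots,\omega_l):\ \{\omega_1,\dots,\omega_l\}=\Omega_x\}
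$$
is a finite covering of $\M$, possibly disconnected. The map
$$
\hat f(x,\omega_1,\dots,\omega_l)=(fx,F_x\omega_1,\dots,F_x\omega_l)
$$
is a lift of $f$, and it commutes with permutations of the indices. The permutations act transitively on each fiber, and hence on the components of $\hat\M$. Fix a component $\tilde\M$ and a permutation $\pi$ with $\pi\hat f(\tilde\M)=\tilde\M$. Then $\tilde f=\pi\hat f$ is a diffeomorphism of $\tilde\M$ covering $f$. If $N$ is the order of $\pi$, then $\tilde f^N=\hat f^N$ on $\tilde\M$. Therefore the coordinate $\omega_1$ is a continuous field of conformal flags in $\tilde\E$ invariant under $\tilde F^N$. \qed

\end{document}
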